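# XY equation of state of the next-nearest-neighbor Ising antiferromagnet on a stacked triangular lattice at large axial range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising antiferromagnet on a stacked triangular lattice, with first- and second-neighbor exchange $J_1$ and $J_2$, is studied with its couplings spread over $R$ layers along the $c$ axis. For every $J_2<J_1/8$, the infinite-volume free energy in the critical region of period-3 ordering is proved to have the same scaling function as an XY ferromagnet, with an error that vanishes as a power of $1/R$. This function is the free energy of the three-dimensional two-component $\phi^4$ theory. A mean-field tricritical equation of state is excluded in the same limit. The short-range case $R=1$ is not settled.

## I. Introduction

The critical behavior of the stacked triangular Ising antiferromagnet has so far been inferred from symmetry and from simulation. Landau theory places the transition to the period-3 state in the XY class [1]. Heinonen and Petschek proposed instead that it is mean-field tricritical [2], and Bunker *et al.* suggested a new class [3]. Plumer, Mailhot, Ducharme, Caillé and Diep found exponents consistent with XY values at $J_2/J_1=0$ and $0.08$ [4]. Longer runs [5] and studies of related models [6] support their conclusion. I know of no proof of it in any regime. Frustration removes the ferromagnetic correlation inequalities, and the expected continuous symmetry is absent from the Hamiltonian.

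The purpose of this work is to give a proof when the interactions have a long range along the $c$ axis. Label sites by $i=(x,z)$, with $x$ in the triangular lattice of unit spacing and $z\in\mathbb Z$, and let
$$
\mathcal H=-\tfrac12\sum_{ij}M_{ij}\,S_i\cdot S_j ,\tag{1}
$$
$$
M_{ij}=\delta_{xx'}\big[J_d\vartheta(z-z')+J_0\vartheta(z-z'-R)+J_0\vartheta(z-z'+R)\big]-J(x-x')\vartheta(z-z').
$$
Here $\vartheta(z)=R^{-2}\max(R-|z|,0)$, the axial coupling $J_0>0$ is ferromagnetic, and $J$ equals $J_1$ on first neighbors and $J_2$ on second neighbors. We fix $J_d\ge 2J_0+6|J_1|+6|J_2|$, which makes $M$ positive semidefinite. At $R=1$ the $J_d$ term is a constant, and (1) is the model of Ref. [4].

Mean-field theory fails within a Ginzburg region of reduced width $t_G\propto R^{-2}$, and we work inside that region. For ferromagnets this limit has been studied by scaling arguments and perturbation theory [7]. The closest theorem is that of Grazieschi, Matetski and Weber [8], who obtain one-component $\phi^4_3$ dynamics on a finite torus from a ferromagnetic Ising model; related results for stochastic equations are in Ref. [9]. The result below concerns a frustrated model, in equilibrium and in infinite volume, and the limit has more symmetry than the spins. The proof adapts the variational method of Barashkov and Gubinelli [10].

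Section II states the results. Section III removes one momentum shell with a controlled error, and Sec. IV iterates this step until the XY symmetry appears.

## II. $J_2<J_1/8$

Two models of the form (1) are compared:

- the **antiferromagnet** ($n=1$), with $S_i=\pm1$, $J_1>0$ and $J_2<J_1/8$;
- the **XY ferromagnet** ($n=2$), with $S_i$ uniform on the circle of radius $\sqrt2$, $J_1<0$ and $J_2=0$.

With $k/R$ the axial wavevector,
$$
\hat M(q,k)=\Big[\frac{\sin(k/2)}{R\sin(k/2R)}\Big]^2\big[J_d+2J_0\cos k-\hat J(q)\big].\tag{2}
$$

For the antiferromagnet, $\hat J$ is minimal only at the zone corners $\pm Q$, where $3Q\equiv0$. To see this, write $\hat J=2J_1\operatorname{Re}\zeta+J_2(|\zeta|^2-3)$, with $\zeta=\sum_{a=1}^3e^{i\theta_a}$ and $\sum\theta_a=0$. At $J_2=0$,
$$\hat J-\hat J(Q)=J_1|1+e^{i\theta_1}+e^{-i\theta_2}|^2,$$
which vanishes only at $\pm Q$. At $J_2=J_1/8$,
$$\hat J-\hat J(Q)=\tfrac12J_1\big[v^2+(5c+4c^3)v+8c^2\big],\qquad c,v=\cos\tfrac12(\theta_1\pm\theta_2).$$
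For $|c|\le2/5$ the bracket has nonpositive discriminant. Otherwise its minimum over $|v|\le1$ is $(1-|c|)(1-2|c|)^2\ge0$. Linearity in $J_2$ gives the claim for $0\le J_2<J_1/8$, and $|\zeta|\le3$ gives it for $J_2<0$. Beyond $J_1/8$ the period-2 modes lie lower.

For the ferromagnet put $Q=0$. In both cases let $M_*=\hat M(Q,0)$. The quadratic part of $M_*/\hat M-1$ is $\alpha_\perp|q-Q|^2+[\alpha_\parallel+O(R^{-2})]k^2$, where
$$
\alpha_\parallel=\frac1{12}+\frac{J_0}{M_*},\qquad
\alpha_\perp=\frac{3(J_1-6J_2)}{4M_*}\ \ (n=1),\qquad
\alpha_\perp=\frac{3|J_1|}{2M_*}\ \ (n=2).
$$
Define
$$
t_G=\frac{3}{256\,n^2\alpha_\perp^2\alpha_\parallel R^2}.\tag{3}
$$

For $h\in\mathbb R^2$, set $H=\sqrt2\,(h_1\cos Q\cdot x+h_2\sin Q\cdot x)$ if $n=1$, and $H=h$ if $n=2$. Let $\mathcal P_R(\tau,h)$ be the infinite-volume logarithm of the partition function per spin, for the weight $\exp(-\beta\mathcal H+\sum_i\mathsf h_i\cdot S_i)$ with
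$$
\beta=\beta_R(1-t_G\tau),\qquad \mathsf h_i=\sqrt{8n}\;t_G^{3/2}H .
$$

**Theorem.** *There is one function $F(\tau,|h|)$, independent of $n$ and of all couplings, with the following property. For each of the above models there are numbers $\beta_R=[1+O(1/R)]/M_*$, $c_R$ and $c_R'$ such that*
$$
\mathcal P_R(\tau,h)=c_R+c_R'\tau+8n\,t_G^2\big[F(\tau,|h|)+O(R^{-1/300})\big],\tag{4}
$$
*uniformly for $(\tau,h)$ in any bounded set.*

The proof constructs $F$ as the renormalized pressure of the two-component $\phi^4_3$ theory, whose ordering transition was established in Ref. [11]. No expansion in the coupling of that theory is made, and (4) holds on both sides of the transition and at it.

**Corollary.** *For the antiferromagnet:*

*(a) At each $\tau$ and $h\ne0$, the period-3 order parameter, defined as the mean of $S_i(\cos Q\cdot x,\sin Q\cdot x)$, equals $2t_G^{1/2}[\nabla_hF+O(R^{-1/600})]$.*

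*(b) There is no sequence $R\to\infty$, with bounded $\tau_R,h_R$ and with $\epsilon_RR^{1/300}\to\infty$, along which*
$$
\frac{\mathcal P_R(\tau_R,xh_R)-\mathcal P_R(\tau_R,0)}{t_G^2\,\epsilon_R}\longrightarrow\max_m\Big(xm-\frac{m^2}2-\frac{m^6}6\Big)\quad\text{for all }x>0.\tag{5}
$$

Equation (5) is mean-field tricritical scaling on the paramagnetic side. The free scales $h_R$ and $\epsilon_R$ allow for logarithmic corrections.

## III. $\Lambda\to\Lambda/2$

### A. The class of models

Let $\Lambda=2^N$ be large. Consider a lattice with cell diameter $O(1/\Lambda)$ on a cubic torus of side $L\ge1$, with at most a fixed power of $\Lambda$ sites. The symbol $\int$ means the sum over sites times the cell volume. For $n=1$, the wavevector $Q$ is compatible with the periods, $3Q\equiv0$, and the balls of radius $\Lambda$ about $0,\pm Q$ and their periodic images are disjoint. For $n=2$, $Q=0$ and the same holds for the images of $0$.

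A convolution has *scale $s$* if its kernel is $O(s^3(1+s|x|)^{-\infty})$, where $\infty$ stands for any fixed power. Such a convolution is bounded on every $L^q$. Fix a smooth nonincreasing $\chi$, equal to 1 on $[0,1]$ and 0 on $[2,\infty)$. Let $\chi_j$ be the multiplier $\chi(\operatorname{dist}(k,\pm Q)/2^j)$, which has scale $2^j$.

An *admissible model* has a Gaussian field $\phi\in\mathbb R^n$, with independent components of covariance $C$, and the potential
$$
V=g:\!|\phi|^4\!:+\tfrac12(\tau+\gamma):\!|\phi|^2\!:-H\cdot\phi+W(\phi),\qquad
\gamma=32(n+2)g^2\!\int C(x)^3\cos Q\cdot x .\tag{6}
$$
Colons denote Wick ordering with respect to $C$. We require:

- **(A1)** For $|p|\le\Lambda$, the function $a(p)=1/\hat C(Q+p)$ obeys $a\asymp1+|p|^2$ and $|\partial^\alpha a|\lesssim(1+|p|)^{2-|\alpha|}$.
- **(A2)** The operators $\Lambda^2(1-\chi_{N-1})C$ and $m^2C/(1+m^2C)$ have scale $\Lambda$, the latter for each fixed $m/\Lambda>0$.
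- **(A3)** $g\asymp1$, and $\tau,h=O(1)$. The function $W$ is radial and smooth, with $|D^lW|\lesssim\Lambda^{-2}|\phi|^{6-l}$ for $l\le4$ and $|D^4W|\lesssim\Lambda^{-1/25}$.

Put $G=L^{-3}\ln\mathbb E\,e^{-\int V}$ and $\sigma=n^{-1}\mathbb E\,\Delta W(\phi(0))$. The *reduced model* has covariance $\chi_{N-1}C$, parameters $g,\tau+\sigma,h$, and $W=0$. By (A1) it is admissible at cutoff $\Lambda/2$. Call its pressure $G'$.

Write $X\prec Y$ if $|X|\le c_\eta\Lambda^\eta Y$ for every $\eta>0$.

**Proposition.**
$$
G=G'-e_N-e_W+O(\Lambda^{-1/50}).\tag{7}
$$
*Here $e_N=e'g^2+e''g^3$, where $e',e''\prec\Lambda$ depend only on $C$. The constant $e_W$, defined below (17), is independent of $\tau,h$ and vanishes when $W=0$.*

### B. Large fields

**Lemma 1.** *Let $C$ satisfy (A2), and let $v=\Lambda^4U(|\phi|/\Lambda)+\frac12r|\phi|^2-H\cdot\phi$ with $r=O(\Lambda)$. Suppose $U'$ is uniformly Lipschitz, $U'(0)=0$, and $U'(y)\gtrsim\min(y^3,y)$. Then in the Gibbs measure of $v$,*
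$$\max|\phi|\lesssim\Lambda^{47/48}$$
*with probability $1-O(\Lambda^{-\infty})$. The same holds in every admissible model.*

*Proof.* We first show that $\phi$ nearly solves the mean-field equation, an idea used by Chatterjee [12]. Take $m$ to be a large fixed multiple of $\Lambda$ and put $\kappa=m^2C/(1+m^2C)$. The Gibbs measure is the Gaussian of covariance $\kappa/m^2$, weighted by $e^{\int\Psi}$ with $\Psi=\frac12m^2|\phi|^2-v$ convex. Shift the field by $t\,e\,\kappa(\cdot-x)/m^2$, with $e$ a unit vector, and bound $\Psi$ below by its tangent. This gives
$$
\mathbb E_{\rm Gibbs}\exp\big(t\,e\cdot[\phi-m^{-2}\kappa D\Psi(\phi)](x)\big)\le e^{t^2\kappa(0)/2m^2}=e^{O(\Lambda t^2)} .
$$
Put $y=\phi/\Lambda$, $f=D\Psi(\phi)/(m^2\Lambda)$ and $\varepsilon=\Lambda^{-1/3}$. With probability $1-O(\Lambda^{-\infty})$, we have $|y-\kappa f|\le\varepsilon$ at every site. The hypotheses also give
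$$
|f|\lesssim|y|+\Lambda^{-3},\qquad f\cdot(y-f)\ge c\min(|y|^4,|y|^2)-O(\Lambda^{-1})(1+|y|^2).
$$

For the rest of the proof, measure lengths in units of $1/\Lambda$. Let $\omega(x)=(1+|x-x_0|/\ell)^{-2}$ with $\ell=\varepsilon^{-1/4}$. Then $[\omega(x)-\omega(x')]^2\le4\ell^{-2}|x-x'|^2\omega(x)\omega(x')$. Symmetrization and $\hat\kappa\le1$ therefore give
$$\int\omega^2f\cdot\kappa f\le[1+O(\ell^{-2})]\int\omega^2|f|^2 .$$
It follows that
$$\int\omega^2\min(|y|^4,|y|^2)\lesssim\int\omega^2(\ell^{-2}|y|^2+\varepsilon).$$
By Young's inequality the left side is $O(\ell^{-1}+\varepsilon\ell^3)=O(\varepsilon^{1/4})$. Since $|\kappa(x-x_0)|\lesssim\omega(x)^2$, Hölder's inequality gives $|y(x_0)|\le\varepsilon+|\kappa f(x_0)|\lesssim\varepsilon^{1/16}=\Lambda^{-1/48}$.

In an admissible model $U'(y)=4gy^3[1+o(1)]$. Replacing $U'$ by $\min(U',y)$ gives a potential covered by the first part. This replacement lowers the potential and leaves it unchanged on the event just obtained, so that event is at least as likely in the admissible model. ∎

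### C. Variational formula

Set $C_0=0$, $C_j=\chi_jC$ for $0<j<N$, and $C_N=C$, and interpolate linearly in $t\in[0,N]$. On the $j$th *block*, $j-1<t\le j$, write $s=2^j$. Then $s^2\dot C_t$ has scale $s$, and summing over blocks gives
$$
|C_t(x)|\lesssim(|x|+1/s)^{-1}(1+|x|)^{-\infty},\qquad C(0)\asymp\Lambda.\tag{8}
$$
Let $Y_t$ be the integral of $\dot C_t^{1/2}$ against a standard Brownian motion, so that $Y_t$ has covariance $C_t$.

Brackets $\langle\cdot\rangle$ denote expectation combined with the average over sites. Put $\|f\|_q=\langle|f|^q\rangle^{1/q}$ and $\|f\|=\|f\|_2$. For a random field, $f\prec X$ means $\|f\|_q\prec X$ for all finite $q$. Let $\Pi_\rho$ project onto wavevectors within $4\rho$ of $\{0,\pm Q\}$.

**Lemma 2.** *Let $\mathcal M(x)$ be a Wick monomial of degree $d\ge1$ in fields $Y_{t_a}(x+x_a)$ with $t_a\le j$. Uniformly in the $x_a$ and in $1\le\rho\le s$,*
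$$
\mathcal M\prec s^{d/2},\qquad \Pi_\rho\mathcal M\prec s^{d/2}(\rho/s)^{\min(d,3)/2}.\tag{9}
$$

*Proof.* The shifts contribute only phases, so the spectral density of $\mathcal M$ is at most $d!$ times the Fourier transform of $C_j^d$. This proves the first bound in $L^2$, and the second when $\rho\asymp\Lambda$. Otherwise, majorize $\Pi_\rho$ by a smooth bump to get
$$\|\Pi_\rho\mathcal M\|^2\lesssim\rho^3\int|C_j|^d(1+\rho|x|)^{-4},$$
and use (8). All moments of a Gaussian polynomial of fixed degree are comparable. ∎

The Boué–Dupuis formula [13] states that
$$
-G=\min_u\Big\{\langle V(Y_N+Z_N)\rangle+\tfrac12\int_0^N\|u_t\|^2dt\Big\},\qquad Z_t=\int_0^t\dot C^{1/2}u\,dt',\tag{10}
$$
where $u$ is adapted to the Brownian filtration $\mathcal F_t$. For the minimizer, $X=Y_N+Z_N$ has the Gibbs law, and
$$u_t=-\dot C_t^{1/2}\,\mathbb E[DV(X)\mid\mathcal F_t].$$

Call $u$ *tame* if $\sup_t\|u_t\|_8$ is bounded by a fixed power of $\Lambda$. The Gibbs density relative to the Gaussian is at most $\exp(\Lambda^{O(1)})$, so every moment of a minimizer is polynomially bounded. Only tame drifts will be used. If $\Xi\prec X$ and $f$ is linear in a tame drift, splitting according to whether $|\Xi|\le\Lambda^\eta X$ gives
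$$\|\Xi f\|_q\prec X\|f\|_q+O(\Lambda^{-\infty}),\qquad q\le4 .$$
The last term is always negligible and will be omitted.

In Subsections C–F, write $\tau$ for $\tau+\sigma$; by (A3), $\sigma=O(1)$. For $I\in\{N-1,N\}$, let $\mathcal C_I(u)$ be the cost in (10) for covariance $C_I$, final time $I$ and $W=0$.

Let $P(\phi)=g|\phi|^4$. Let $A_t$ and $B_t$ be the gradient and Hessian at $Y_t$ of $P$, Wick ordered with $C_t$. They are martingales, with $A_t\prec s^{3/2}$ and $B_t\prec s$. Choose an integer $t_0$ with $\nu=2^{t_0}\asymp\Lambda^{1/400}$. In the spirit of Ref. [10], define
$$
w_t=u_t+1_{t>t_0}\dot C_t^{1/2}(A_t+B_tZ_t),\qquad
\mathcal Y_t=\int_0^t1_{t'>t_0}\dot CA\,dt',\qquad K=Z+\mathcal Y,
$$
$$
\mathcal N_I=1+\int_0^I\|w_t\|^2dt+\|Z_I\|_4^4 .
$$
The index on $\mathcal N$ is dropped when it is clear.

We have $\|\dot K\|\prec s^{-1}(\|w\|+1_{t>t_0}\|Z\|)$ and $\int_{t_0}^Ns^{-1}dt\le1/\nu$. The term containing $Z$ can therefore be absorbed, which gives
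$$
\dot{\mathcal Y}\prec s^{-1/2},\qquad \|Z_t\|\prec\mathcal N^{1/2},\qquad \int_{j-1}^j\|\dot K\|\,dt\prec s^{-1}\mathcal N^{1/2}.\tag{11}
$$
In particular $\|Z_t-Z_i\|\prec2^{-i/2}\mathcal N^{1/2}$ for $t\ge i$. For $i<N$, the fields $Z_i$ and $K_i$ contain only wavevectors within $2^{i+1}$ of $\pm Q$.

Expanding the Wick polynomials gives
$$
\mathcal C_I=q_I+\langle Y_I\cdot DP(Z_I)\rangle+g\|Z_I\|_4^4,\tag{12}
$$
$$
q_t=\big\langle A\cdot Z+\tfrac12Z\cdot BZ+(\tau+\gamma_t)(Y\cdot Z+\tfrac12|Z|^2)-H\cdot Z\big\rangle+\tfrac12\int_0^t\|u\|^2 .
$$
All fields in the bracket are taken at time $t$, and $\gamma_t$ is (6) evaluated with $C_t$.

### D. Linear and quadratic terms

For $t>t_0$, the martingale property and completion of the square give
$$
\dot q=\tfrac12\|w\|^2-\tfrac12\langle A\cdot\dot CA\rangle-\langle\Xi\cdot Z\rangle-\tfrac12\mathcal Q(Z)+\big\langle[(\tau+\gamma_t)(Y+Z)-H]\cdot\dot Z\big\rangle,\tag{13}
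$$
where
$$\Xi=B\dot CA-\dot\gamma Y,\qquad \mathcal Q(Z)=\langle BZ\cdot\dot CBZ\rangle-\dot\gamma\|Z\|^2 .$$
The kernel
$$\Sigma(x)=\dot C(x)\,\mathbb E[B(0)B(x)]=96(n+2)g^2\,\dot C(x)\,C_t(x)^2$$
is a multiple of the identity matrix. It is even, has scale $s$, and satisfies $\hat\Sigma(\pm Q)=\dot\gamma$. Hence $\hat\Sigma-\dot\gamma=O(\rho/s)$ within $2\rho$ of $\pm Q$.

*The term $\langle\Xi\cdot Z\rangle$.* By Wick's theorem, $\Xi$ has parts of degree five, three and one. The first two are integrals of Wick monomials with total weights $O(s^{-2})$ and $O(s^{-1})$. The third is $(\Sigma-\dot\gamma)Y$. By (9), the part of $\Xi$ within $2\rho$ of $\pm Q$ is $\prec\rho^{3/2}/s$. Also $\Xi\prec s^{1/2}$, which covers the top block. Pair these bounds with the block increments of $K$ in (11) and sum over dyadic $\rho\le s$. The result is $\langle\Xi\cdot K\rangle\prec s^{-1/2}\mathcal N^{1/2}$.

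*The term $\mathcal Q$.* The associated bilinear form is $\prec\|Z\|\|Z'\|$. Take $i=\lfloor j/2\rfloor$ and $\rho=2^i$. Replacing $Z_t$ by $Z_i$ costs $\prec s^{-1/4}\mathcal N$. In $\mathcal Q(Z_i)$, the mean of $B(x)B(x+x')$ produces the multiplier $\hat\Sigma-\dot\gamma$, which contributes $\prec(\rho/s)\mathcal N$. The parts of degree two and four are paired with $Z_i(x)\otimes Z_i(x+x')$. This product is fixed by $\Pi_\rho$, because $2Q\equiv-Q$. By (9) these parts also contribute $\prec(\rho/s)\mathcal N$.

*The last term of (13).* Here $\tau+\gamma_t\prec1$. Also $\langle Y\cdot\dot{\mathcal Y}\rangle=0$, since the Wick degrees differ. By (11), the integral over the block is $\prec s^{-1/2}\mathcal N$.

Thus, for $j>t_0$,
$$
q_j-q_{j-1}=e_j+\tfrac12\int_{j-1}^j\|w\|^2+O_\prec(s^{-1/4}\mathcal N),\tag{14}
$$
where
$$e_j=\int_{j-1}^j\big\langle B\dot CA\cdot\mathcal Y-\tfrac12A\cdot\dot CA\big\rangle\,dt$$
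has the form stated in the Proposition.

### E. The cubic term

Let $Z'$ and $Z''$ be $\mathcal F_j$-measurable, with $Z''-Z'=\delta K-\delta\mathcal Y$. Assume that:

- $\|\delta K\|\prec s^{-1}\mathcal N^{1/2}$;
- $\delta\mathcal Y$ is an integral of translates of $A_t$, $t\le j$, with total weight $O(s^{-2})$;
- $\|Z'-Z_i\|\prec s^{-1/4}\mathcal N^{1/2}$ for $i=\lfloor j/2\rfloor$.

Then, for $I\ge j$,
$$
\big\langle Y_I\cdot[DP(Z'')-DP(Z')]\big\rangle\prec s^{-1/4}\big(\mathcal N+\|Z'\|_4^4+\|Z''\|_4^4\big).\tag{15}
$$

To prove this, replace $Y_I$ by $Y_j\prec s^{1/2}$ and write
$$
DP(Z'')-DP(Z')=-D^2P(Z')\delta\mathcal Y+O\big(|\delta K|(|Z'|+|Z''|+|\delta\mathcal Y|)^2+|\delta\mathcal Y|^2|Z'|+|\delta\mathcal Y|^3\big).
$$
By the Cauchy–Schwarz inequality, the remainder obeys (15) with $s^{-1/2}$ in place of $s^{-1/4}$. In the first term $Y_j\otimes\delta\mathcal Y\prec1$, so replacing $Z'$ by $Z_i$ costs $\prec s^{-1/4}\mathcal N$. Now $D^2P(Z_i)$ is fixed by $\Pi_\rho$ with $\rho=2^i$, while $Y_j\otimes\delta\mathcal Y$ has only Wick degrees four and two. Equation (9) bounds the pairing by $(\rho/s)\mathcal N$, which proves (15).

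### F. Stability

For $t_0\le j\le I$, put $Z^{(j)}=\chi_{j-1}Z_I=\chi_{j-1}Z_j$. This field is $\mathcal F_j$-measurable and satisfies $\|Z^{(j)}\|_4\lesssim\|Z_I\|_4$; the device is taken from Ref. [10]. Each difference in the sequence $Z^{(t_0)},\dots,Z^{(I)},Z_I$ involves at most three adjacent blocks, and (11) verifies the hypotheses of (15). Summing gives
$$\langle Y_I\cdot DP(Z_I)\rangle\prec\nu^{1/2}\mathcal N^{3/4}+\nu^{-1/4}\mathcal N .$$

Comparison with $Z_I$ through (11) gives $\|Z_{t_0}\|\prec\mathcal N^{1/4}+\nu^{-1}\mathcal N^{1/2}$. Therefore
$$q_{t_0}-\tfrac12\int_0^{t_0}\|w\|^2\prec\nu^{3/2}\|Z_{t_0}\|+\nu\|Z_{t_0}\|^2\prec\nu^{3/2}\mathcal N^{1/2}+\nu^{-1}\mathcal N .$$
Combining these bounds with (12), (14) and Young's inequality,
$$
\mathcal C_I=\sum_{t_0<j\le I}e_j+\tfrac12\int_0^I\|w\|^2+g\|Z_I\|_4^4+O_\prec(\nu^{-1/4}\mathcal N_I+\nu^4).\tag{16}
$$

After $t_0$, the choice $w=0$ means solving the linear equation $\dot Z=-\dot C(A+BZ)$. Its Gronwall factor is $\exp O(\int_{t_0}^Ns^{-2}\max|B_t|\,dt)$. This factor has bounded moments of any fixed order for large $\Lambda$, because $\max|B_t|/s$ has an exponential tail beyond $O(\ln\Lambda)$ and $\int_{t_0}^N s^{-1}dt\le1/\nu$. The resulting drift is therefore tame, and
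$$\|\dot Z\|_4\prec s^{-1/2}+s^{-1}\|Z\|_4 .$$
Taking $w=0$ throughout gives $\mathcal N_I=O(1)$. Comparison with this drift in (16) shows that the minimizer of $\mathcal C_I$ has $\mathcal N_I\prec\nu^4$.

### G. The remainder $W$ and proof of the Proposition

In this paragraph all fields are taken at time $N$. By (A3), $D^lW(Y)\prec\Lambda^{1-l/2}$. Expand $W(Y+Z)$ to third order in $Z$. The cubic term and the Taylor remainder contribute $\prec\Lambda^{-1/25}\mathcal N$.

The Hermite expansions of $DW(Y)-\sigma Y$ and $D^2W(Y)-\sigma$ start in degrees three and two. Their covariances are thus $O(\Lambda|C(x)/\Lambda|^3)$ and $O(|C(x)/\Lambda|^2)$. As in Lemma 2,
$$\|\Pi_\rho(DW-\sigma Y)\|\prec\rho^{3/2}/\Lambda,\qquad\|\Pi_\rho(D^2W-\sigma)\|\prec\rho/\Lambda .$$
The pairing of the first field with $K$ is bounded exactly as for $\Xi$. In the quadratic term, replace $Z$ by $\chi_iZ$ with $2^i\asymp\Lambda^{1/2}$, at cost $\prec\Lambda^{-1/4}\mathcal N$. Then use the Cauchy–Schwarz inequality and $\|\chi_iZ\|_4\lesssim\|Z\|_4$. This gives
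$$
\langle W(Y+Z)\rangle=e_W+\sigma\langle Y\cdot Z+\tfrac12|Z|^2\rangle+O_\prec(\Lambda^{-1/25}\mathcal N_N),\tag{17}
$$
with $e_W=\langle W(Y)-DW(Y)\cdot\mathcal Y\rangle$.

The term with $\sigma$ is the shift of $\tau$ already included in $\mathcal C_N$. So the full cost in (10) is $\mathcal C_N+e_W+O_\prec(\Lambda^{-1/25}\mathcal N_N)$. By (16), its minimizer also has $\mathcal N_N\prec\nu^4$.

With $\mathcal N=\mathcal N_N+\mathcal N_{N-1}$, Eqs. (12), (14) and (15) give
$$
\mathcal C_N-\mathcal C_{N-1}=e_N+\tfrac12\int_{N-1}^N\|w\|^2+O_\prec\big(\Lambda^{-1/4}\mathcal N+\mathcal N^{3/4}\|Z_N-Z_{N-1}\|_4\big).\tag{18}
$$

For the upper bound on $-G$, continue the minimizer of $\mathcal C_{N-1}$ with $w=0$. Then $\|Z_N-Z_{N-1}\|_4\prec\Lambda^{-1/2}$.

For the lower bound, take the minimizer of (10). Lemma 1 gives $DV(X)\prec\Lambda^{47/16}$. The formula for the optimal drift then gives $\delta K=K_N-K_{N-1}\prec\Lambda^{15/16}$. By (11),
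$$\|\delta K\|_4^4\prec\Lambda^{15/8}\|\delta K\|^2\prec\Lambda^{-1/8}\nu^4,$$
so $\|Z_N-Z_{N-1}\|_4\prec\Lambda^{-1/32}\nu$. Drop the nonnegative integral in (18) and use $\mathcal C_{N-1}\ge-G'$.

In both cases $\mathcal N\prec\nu^4$, and the total error is $\prec\Lambda^{-1/32}\nu^4$. Since $\frac1{32}-\frac1{100}>\frac1{50}$, Eq. (7) follows. ∎

## IV. $R\to\infty$

### A. From spins to an admissible model

Put $b=\beta M_*=1+O(1/R)$. Up to a constant factor, the partition function is $\mathbb E\exp\sum_i\mathcal L(\sqrt b\,y_i+\mathsf h_i)$, where $y$ is Gaussian with covariance $M/M_*$. Here $\mathcal L(y)$ is $\ln\cosh y$ for $n=1$ and $\ln I_0(\sqrt2|y|)$ for $n=2$.

Both functions have product representations $\mathcal L=\sum_l\ln(1+|y|^2/z_l^2)$ with real $z_l$. Hence $U_n(|y|)=\frac12|y|^2-\mathcal L(y)$ satisfies the hypotheses of Lemma 1, and
$$
U_n(|y|)=\frac{|y|^4}{4(n+2)}+U_*(y),\qquad U_*\le0,\qquad U_*=O(|y|^6).
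$$

The field $\mathsf h$ is an eigenvector of $M/M_*$ with eigenvalue 1. Shifting $y$ therefore replaces it by the factor $\exp\sum_i(\mathsf h_i\cdot y_i/\sqrt b-|\mathsf h_i|^2/2b)$. The second term is $O(t_G^3)$ per spin and can be dropped.

Use the coordinates $\big(x\sqrt{t_G/\alpha_\perp},\,(z/R)\sqrt{t_G/\alpha_\parallel}\big)$. By (3), there are $1/(8nt_G^2)$ spins per unit volume. Set $y=\sqrt{8nt_G}\,\phi$, and move $\frac12(1-t_G)\sum|y_i|^2$ into the Gaussian measure. Apart from a normalization independent of $b$ and $h$, the covariance and potential become
$$
\hat C=\frac{t_G\hat M}{M_*-(1-t_G)\hat M},\qquad
v=\frac{U_n(\sqrt b\,|y|)}{8nt_G^2}+\frac12\Big(\frac{1-b}{t_G}-1\Big)|\phi|^2-\frac{H\cdot\phi}{\sqrt b}.\tag{19}
$$
The quartic coefficient is $g=2nb^2/(n+2)$.

Take any $L\in[R^4,16R^4]$. Choose three lattice periods that preserve $e^{iQ\cdot x}$ and lie within $O(1/R)$ of the edge vectors of a cube of side $L$. The spins are bounded, so the usual surface estimate shows that this torus reproduces $\mathcal P_R/t_G^2$ within $O(1/R)$. A linear map $1+O(1/L)$ makes the torus exactly cubic. This map and the periodization of kernels alter the coefficients by relative amounts $O(1/L)$. These changes are smaller than all errors below and are suppressed.

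Let $\Lambda=2^N\asymp R$ be a sufficiently small multiple of $R$. Taylor expansion of (2) gives (A1), with
$$
a(p)=(1+|p|^2)\big[1+O\big((1+|p|)/R\big)\big].\tag{20}
$$
In the variables $(q,k)$, each symbol in (A2) is $\hat M$ times a function with uniformly bounded derivatives, because $\hat M/M_*$ stays away from 1 outside a neighborhood of $(\pm Q,0)$. The function $\hat M$ and all its derivatives are $O((1+k^2)^{-1})$ on $|k|\le\pi R$. Integration by parts gives (A2).

Define
$$W(\phi)=\frac{\chi(R^{1/50}|y|)\,U_*(\sqrt b\,y)}{8nt_G^2}.$$
Both $W$ and $\partial_bW$ obey the bounds in (A3). Inserting the factor $\chi$ raises the potential, since $U_*\le0$. It changes nothing on the event $\max|y|\lesssim R^{-1/48}$ of Lemma 1. It therefore changes the partition function by a factor $1-o(1)$.

Wick ordering now puts (19) in the form (6), with
$$
\tau+\sigma=\frac{1-b}{t_G}-1+4(n+2)gC(0)-\gamma+\sigma .\tag{21}
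$$
The terms after the first are $O(R)$, and so are their $b$-derivatives. Define $\beta_RM_*=1+O(1/R)$ as the zero of the right side of (21), evaluated at $L=\infty$. At $\beta=\beta_R(1-t_G\tau)$, the right side then equals the variable $\tau$ of Sec. II up to $O(1/R)$.

Over a bounded range of $\tau$, the parameter $b$ varies by $O(R^{-2})$. The constant produced by Wick ordering is a quadratic polynomial in $b$ with leading coefficient $O(R^2)$. It is thus affine in $\tau$ up to $O(R^{-2})$.

### B. Emergence of the XY symmetry

Apply (7) repeatedly, down to any dyadic cutoff $\mu\in[R^{1/6},R^{1/5}]$. The number of sites remains bounded by a fixed power of the cutoff. The errors sum to $O(\mu^{-1/50})=O(R^{-1/300})$. The constants $e_N$ and $e_W$ sum to a function of $b$ with derivative $\prec R$, so their variation with $\tau$ is $\prec1/R$.

For $n=1$, the remaining field can be written uniquely as
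$$\phi=\sqrt2\,(\Phi_1\cos Q\cdot x+\Phi_2\sin Q\cdot x),$$
where $\Phi$ is an $\mathbb R^2$-valued trigonometric polynomial with wavevectors $|p|\le2\mu$. Since $8\mu\ll\Lambda$, the terms of $\phi^2$ and $\phi^4$ carrying $e^{\pm2iQ\cdot x}$ or $e^{\pm4iQ\cdot x}$ sum to zero. Hence, exactly,
$$
\int\phi^2=\int|\Phi|^2,\qquad \frac23\int\phi^4=\int|\Phi|^4,\qquad\int H\phi=\int h\cdot\Phi ,\tag{22}
$$
and the sums on the right equal continuum integrals. For $n=2$, put $\Phi=\phi$.

Suppose first that $b=1$ in $g$ and in the field term, and that $a(p)=1+|p|^2$. Then $\Phi_1$ and $\Phi_2$ are independent under the Gaussian measure, with covariance $\hat c=\chi(|p|/\mu)/(1+|p|^2)$. For $n=1$ we have $C=2c\cos Q\cdot x$, so
$$\gamma=96\cdot\tfrac49\cdot3\int c^3=128\int c^3 .$$
This is also the value of $\gamma$ for $n=2$. The Wick-ordered polynomials agree by (22). Both models therefore have the pressure
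$$
G_{\mu,L}=L^{-3}\ln\mathbb E\exp\Big(-\!\int\big[:\!|\Phi|^4\!:+\tfrac12(\tau+\gamma):\!|\Phi|^2\!:-h\cdot\Phi\big]\Big).\tag{23}
$$

It remains to bound the effect of these replacements. By (20), the true and ideal covariances agree within a factor $1+O(\varepsilon)$, where now $\varepsilon=\mu/R$, on $O(\mu^3L^3)$ modes. Each Gaussian density is thus at most $\exp O(\varepsilon\mu^3L^3)$ times that of the other field dilated by $1+O(\varepsilon)$. This dilation and the replacements change each coefficient of the potential by $O(\varepsilon\mu)$, and its constant term by $O(\varepsilon\mu^2)$.

The pressure is convex in the coefficients. It is $O(\mu^2)$ whenever the quartic coefficient is $\asymp1$, the quadratic one is $O(\mu)$, and the field is bounded. The upper bound follows by minimizing the potential and the lower bound from Jensen's inequality. Its Lipschitz constant is therefore $O(\mu^2)$, and the total error is $O(\mu^4/R)=O(R^{-1/5})$.

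### C. Proof of the Theorem

For a function $f(\tau,h)$, let $[f]=f-f(0,0)-\tau\{f(1,0)-f(0,0)\}$. We have shown that
$$
\big[\mathcal P_R/8nt_G^2\big]=[G_{\mu,L}]+O(R^{-1/300})\tag{24}
$$
for all allowed $\mu$ and $L$. For large $R$, any two ranges in $[R,2R]$ admit a common choice of $\mu$ and $L$. Summing a geometric series shows that the left side of (24) converges, with error $O(R^{-1/300})$. Call the limit $F$. The function (23) contains neither $n$ nor any exchange constant, and it depends on $h$ only through $|h|$. The same is therefore true of $F$. ∎

### D. Proof of the Corollary

Let $\mathcal K$ be the class of convex functions on $x>0$ whose derivative extends analytically to $\operatorname{Re}x>0$ with nonnegative real part. The class is preserved by adding constants and by positive rescalings of argument and value. It is also closed under finite pointwise limits: convexity bounds the derivatives at $x=1$, so they form a normal family.

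The Lee–Yang theorem for ferromagnetic plane rotators [14] states that the partition function in a uniform field $x$ along one axis vanishes only for imaginary $x$. Being even and of exponential type, it equals $Z(0)\prod_l(1+x^2/x_l^2)$ with real $x_l$. Its logarithm therefore lies in $\mathcal K$. By (4) for $n=2$, we get $F(\tau,\cdot)\in\mathcal K$ for every $\tau$.

In particular $F$ is smooth in $h\ne0$. Part (a) follows from (4) for $n=1$ and convexity, using difference quotients of step $R^{-1/600}$.

If (5) held, then (4) would place its right side in $\mathcal K$. The derivative $m(x)$ of that function solves $x=m+m^5$. Continue it from $0$ along the ray $x=re^{i\pi/4}$. There $m=\varrho e^{i\pi/4}$ with $r=\varrho-\varrho^5$, so $dm/dx$ diverges at $\varrho^4=1/5$. This point lies in $\operatorname{Re}x>0$, a contradiction. ∎

The conflict between the Lee–Yang property and a vanishing quartic term goes back to Newman [15]. It applies to the frustrated model here because of (4).

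## V. Summary and Conclusions

At large axial range, the critical free energy and equation of state of the stacked triangular Ising antiferromagnet converge to those of the XY ferromagnet, with explicit scale factors. The conclusion drawn in Ref. [4] from exponent estimates at two couplings thus becomes, in this limit, an identity of complete scaling functions for every $J_2<J_1/8$. The proof uses only that the absolute minima of $\hat J$ lie at $\pm Q$ and are nondegenerate. It therefore also covers a small third-neighbor exchange of either sign, the region in which Ref. [2] placed a tricritical point.

For the antiferromagnet, Eq. (3) gives the width of the critical region as
$$t_G=\frac{M_*^3}{4(J_1-6J_2)^2(M_*+12J_0)R^2},\qquad M_*=J_d+2J_0+3J_1-6J_2 .$$
This increases with $J_2$ on $0\le J_2<J_1/8$. The period-2 fluctuations, which Ref. [4] suggested may narrow the critical region, here only shift $\beta_R$ and the background terms.

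The result is asymptotic and does not reach $R=1$. At fixed $R$, it does not exclude singularities smaller than the error in (4), and its constants are not uniform as $J_2\to J_1/8$. It also does not compute the critical exponents of $F$. A proof for the short-range model, and the behavior near the multicritical point, remain open.
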